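\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\newcommand{\tch}{\widetilde{\mathrm{ch}}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HQ}{\mathbb{H}_{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
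\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\title{The double tilt on threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheng and Feyzbakhsh showed that, above an explicit volume, Li's stability conditions on $\PP^n$ restrict to a smooth threefold $X\subset\PP^n$ and the restricted heart is the double tilt of Bayer--Macr\`i--Toda. We give a short proof, valid in a larger range. The phase bound it requires is obtained, in sharp form, from one application of the Fourier--Mukai transform. The heart is then identified without stability conditions on surfaces and without the Bogomolov inequality.
\end{abstract}

\maketitle

\section{Introduction}

Starting from Liu's stability conditions on powers of an elliptic curve \cite{Liu21}, Li \cite{Li26} constructed Bridgeland stability conditions $\sigma^{\PP^n}_{a,b}$ on $\PP^n$, for $(a,b)\in\QQ_{>0}\times\QQ$, with central charge
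\[
Z^{\PP^n}_{a,b}(E)=-\int_{\PP^n}e^{-(b+ia)H}\ch(E),
\]
where $H$ is the hyperplane class. To restrict them to subvarieties, one has to control how the extreme Harder--Narasimhan (HN) phases $\phi^\pm_{a,b}$ move under a twist by $\cO(m)$. Cheng and Feyzbakhsh \cite{CF26} bounded this movement by $nm/(\pi a)$. We begin with a sharp form of their bound.

\begin{theorem}[= Corollary~\ref{cor:twist}]\label{thm:intro1}
For every integer $m>0$ and every nonzero $E\in\Db(\PP^n)$,
\[
0\leq\phi^\pm_{a,b}(E(m))-\phi^\pm_{a,b}(E)\leq\frac{2n}{\pi}\arctan\frac{m}{2a}<\frac{nm}{\pi a}.
\]
\end{theorem}

Let $\iota\colon X\hookrightarrow\PP^n$ be a smooth closed subvariety of positive codimension. The degrees of its syzygies determine a rational number $m(\iota)\geq1$ (Definition~\ref{def:m}). For $a\geq\frac n\pi m(\iota)$, Theorem~\ref{thm:intro1} yields an induced stability condition $\sigma^X_{a,b}$ on $X$ (Theorem~\ref{thm:restrict}), with heart and central charge
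\[
\cA^X_{a,b}=\{E:\iota_*E\in\cA^{\PP^n}_{a,b}\},\qquad
Z^X_{a,b}(E)=-\int_Xe^{-iaH}\,\tch(E).
\]
Here $\cA^{\PP^n}_{a,b}$ is the heart of $\sigma^{\PP^n}_{a,b}$, and $\tch=e^{-bH}\td(N_{X/\PP^n})^{-1}\ch$.

An older source of hearts is tilting \cite{Bri08,BMT14}. A \emph{weak stability function} on a heart $\cA$ is an additive function $W=-x+iy$ such that $y\geq0$ on $\cA$, and $x\geq0$ whenever $y=0$. Its slope is $x/y$, read as $+\infty$ if $y=0$. Let $\cT^W\subset\cA$ consist of the objects whose nonzero quotients all have slope $>0$, and $\cF^W\subset\cA$ of those whose nonzero subobjects all have slope $\leq0$. In terms of HN filtrations, when these exist, the conditions say that all HN slopes are $>0$, respectively $\leq0$. If $(\cT^W,\cF^W)$ is a torsion pair, we write $\cA^W=\langle\cF^W[1],\cT^W\rangle$ for the tilt.

\begin{theorem}[= Theorem~\ref{thm:main}]\label{thm:intro2}
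Let $X$ be a threefold, and let $a,b\in\QQ$ with $a\geq\frac n\pi m(\iota)$. Then
\[
\cA^X_{a,b}=\bigl(\Coh(X)^{\cZ^{(1)}_b}\bigr)^{\cZ^{(2)}_{a,b}},
\]
where
\[
\cZ^{(1)}_b=-H^2\tch_1+iH^3\tch_0,\qquad
\cZ^{(2)}_{a,b}=-H\tch_2+\frac{a^2}{6}H^3\tch_0+iH^2\tch_1 .
\]
The existence of the second tilt is part of the conclusion.
\end{theorem}

The main theorem of Cheng and Feyzbakhsh \cite[Theorem~1.2]{CF26} is the case in which $\iota$ minimizes $n\,m(\iota)$ for the given polarization and $a>a(X,H)=\frac n2m(\iota)$. The degenerate case $X=\PP^n=\PP^3$ is covered, for all $a>0$, by Remark~\ref{rem:P3}. Their twisted form of the weak Bayer--Macr\`i--Toda conjecture follows at once.

\begin{corollary}[= Corollary~\ref{cor:BMT}]
Under the same hypotheses, every $\cZ^{(2)}_{a,b}$-semistable object $E$ of slope zero in the first tilt satisfies $\tch_3(E)<\frac{a^2}{2}H^2\tch_1(E)$.
\end{corollary}

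Our proof starts from the same foundations as \cite{CF26}: the construction of $\sigma^{\PP^n}_{a,b}$, recalled in Theorems~\ref{thm:known} and~\ref{thm:descent}, and Polishchuk's restriction criterion. It uses no result of \cite{CF26}, and it shortens both halves of their argument.

For the phase bound, they differentiate the central charge, estimate the derivative by a quadratic inequality from inside Liu's construction, and integrate along a path of stability conditions, following HN filtrations across walls. We observe instead that the upper bound in Theorem~\ref{thm:intro1} is the Fourier--Mukai transform of the lower bound, which is Li's Bayer property. No deformation is involved.

For the heart, they induce a second stability condition on a smooth hyperplane section and compute its heart. They then bound $H\ch_2(N_{X/\PP^n})$ by the Hodge index theorem, so that the second tilt is defined, and restrict once more to treat objects of phase one. We keep their idea that a hyperplane section bounds slopes by $\pm\frac12$ \cite[Proposition~3.3]{CF26}, as well as the final comparison of torsion pairs, but we need none of those steps. It is enough to know that torsion sheaves on $X$ have phases in $(-1,1]$, and this follows from Serre duality. Stronger inequalities for $\ch_3$ have since been obtained in \cite{LLPZ26,OAI26}; the comparison of hearts in those papers is adapted from \cite{CF26}.

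\section{Stability conditions on projective varieties}

We first bound the variation of phases on a power of an elliptic curve (Theorem~\ref{thm:phase}), and then pass to $\PP^n$ and its subvarieties. We work over $\mathbb{C}$ with derived functors, and $(\rD^{\leq0},\rD^{\geq0})$ is the standard $t$-structure. Stability conditions $(\cP,Z)$ have the support property, so every object is an iterated extension of stable ones. We call $(\cP,Z)$ \emph{geometric} if all skyscraper sheaves $\cO_x$ are stable of phase~$1$.

\subsection{Powers of an elliptic curve}
Let $C$ be an elliptic curve, and let $H_j\subset C^n$ be the divisor on which the $j$-th coordinate is $0$. Put $\Theta=H_1+\dots+H_n$ and $L=\cO(\Theta)$, and let $[k]$ be multiplication by $k$ on $C^n$. Let $v(E)$ be the K\"unneth component of $\ch(E)$ in
\[
\Lambda=\bigl(\mathrm H^0(C,\ZZ)\oplus\mathrm H^2(C,\ZZ)\bigr)^{\otimes n};
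\]
its coordinates are the numbers $H_{j_1}\cdots H_{j_l}\ch_{n-l}(E)$. We write $\Stab_\Lambda$ for the set of stability conditions on $C^n$ with respect to $(\Lambda,v)$. Finally, let $\HQ=\{b+ia:a\in\QQ_{>0},\,b\in\QQ\}$. The following facts are the ones on which Li's construction is built.

\begin{theorem}\label{thm:known}\leavevmode
\begin{enumerate}
\item \textup{(\cite[Theorem~1.1]{FLZ22}, \cite[Theorem~1.1]{LMPSZ25}; see \cite[Theorem~5.1]{Li26})}
For any $\sigma\in\Stab_\Lambda$, the skyscraper sheaves are stable of a common phase. This phase and the central charge determine $\sigma$.
\item \textup{(\cite[Theorem~5.9]{Liu21}, \cite[Theorem~4.5]{LMPSZ25})}
For each $z\in\HQ$ there is a geometric $\sigma_z=(\cP_z,Z_z)\in\Stab_\Lambda$ with $Z_z=-\int_{C^n}e^{-z\Theta}\ch$.
\item \textup{(\cite[Section~5 and Lemma~2.3]{Li26})}
For $E\neq0$ and $k\geq1$, the extreme phases of $\sigma_z$ satisfy
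\[
\phi^\pm_{z+1}(E\otimes L)=\phi^\pm_z(E)=\phi^\pm_{k^2z}([k]^*E),
\]
and the Bayer property $\phi^\pm_z(E)\leq\phi^\pm_z(E\otimes L)$ holds.
\end{enumerate}
\end{theorem}

Part (3) gives $\phi^\pm_{z+1}(E)\leq\phi^\pm_z(E)$. Clearing denominators with $[k]^*$, as in \cite[Lemma~3.4]{WZ26}, we find that phases do not increase from left to right:
\begin{equation}\label{eq:mono}
\phi^\pm_{z+t}(E)\leq\phi^\pm_z(E)\qquad\text{for all }t\in\QQ_{\geq0}.
\end{equation}
This inequality implies a bound in the opposite direction.

\begin{theorem}\label{thm:phase}
For $z=b+ia\in\HQ$, $t\in\QQ_{\geq0}$ and $0\neq E\in\Db(C^n)$, we have
\[
0\leq\phi^\pm_{z-t}(E)-\phi^\pm_{z+t}(E)\leq\frac{2n}{\pi}\arctan\frac ta .
\]
\end{theorem}

For the proof, let $\Phi_j$ be the Fourier--Mukai transform along the $j$-th factor of $C^n$, with kernel the normalized Poincar\'e bundle of $C$. It is an autoequivalence \cite{Muk81}. Put $\Phi=\Phi_n\circ\dots\circ\Phi_1$. Transformation rules like the next one are familiar on abelian varieties \cite{Pol14,MP15}; for phases of line bundles on $C^n$, see also \cite[Section~4]{LLL26}.

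\begin{lemma}\label{lem:FM}
For $z\in\HQ$ and $E\neq0$ we have $\phi^\pm_{-1/z}(\Phi E)=\phi^\pm_z(E)-\frac n\pi\arg z$, where $\arg z\in(0,\pi)$.
\end{lemma}

\begin{proof}
The functor $\Phi_j$ acts on $\Lambda$ through the $j$-th tensor factor, by $(r,d)\mapsto(d,-r)$. Hence it preserves $\Stab_\Lambda$. We have $Z_z=-\ell_z^{\otimes n}\circ v$ with $\ell_z(r,d)=d-zr$, and $\ell_z(r,d)=z\,\ell_{-1/z}(d,-r)$. Therefore
\begin{equation}\label{eq:charge}
Z_z=z^n\,Z_{-1/z}\circ\Phi .
\end{equation}

Put $\theta=\frac1\pi\arg z$ and $G_k=\Phi_k\cdots\Phi_1(\cO_0)=\cO_{C^k\times\{0\}}$ for $0\leq k\leq n$. The skyscraper $G_0=\cO_0$ is stable for every element of $\Stab_\Lambda$, so the same holds for each $G_k$. There are nonzero morphisms $G_k\to G_{k-1}$ and $G_{k-1}\to G_k[1]$, the second from the nonsplit sequence $0\to G_k\to G_k(H_k)\to G_{k-1}\to0$. Thus
\[
0\leq\phi_{-1/z}(G_{k-1})-\phi_{-1/z}(G_k)\leq1 .
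\]
Since $Z_{-1/z}(G_k)=-z^{-k}$, this difference is congruent to $\theta$ modulo $2$, so it equals $\theta$. It follows that $\Phi(\cO_0)=G_n\in\cP_{-1/z}(1-n\theta)$.

By \eqref{eq:charge}, the slicing $\phi\mapsto\Phi^{-1}\cP_{-1/z}(\phi-n\theta)$ and the charge $Z_z$ form an element of $\Stab_\Lambda$. In it $\cO_0$ has phase $1$, so it is $\sigma_z$ by Theorem~\ref{thm:known}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:phase}]
The first inequality is \eqref{eq:mono}. By Theorem~\ref{thm:known}(3), no term changes when $(z,t,E)$ is replaced by $(k^2z,k^2t,[k]^*E)$ or by $(z\pm1,t,E\otimes L^{\pm1})$. So we may assume that $z=ia$. The map $w\mapsto-1/w$ reverses the order of the points $u=ia-t$ and $u'=ia+t$:
\[
-\frac1u=\frac{ia+t}{a^2+t^2},\qquad-\frac1{u'}=\frac{ia-t}{a^2+t^2}.
\]
Hence \eqref{eq:mono} gives $\phi^\pm_{-1/u}(\Phi E)\leq\phi^\pm_{-1/u'}(\Phi E)$. By Lemma~\ref{lem:FM}, this says that
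\[
\phi^\pm_u(E)-\phi^\pm_{u'}(E)\leq\frac n\pi(\arg u-\arg u')=\frac{2n}{\pi}\arctan\frac ta.\qedhere
\]
\end{proof}

\subsection{Projective space and its subvarieties}
Let $q\colon C^n\to\PP^n$ be the quotient by sign changes and permutations of the coordinates. It is finite and faithfully flat, and $q^*\cO(1)\cong L^2$.

\begin{theorem}[{\cite[Theorem~6.3 and its proof]{Li26}}]\label{thm:descent}
For $z=b+ia\in\HQ$, the categories $\cP^{\PP^n}_{a,b}(\phi)=\{E:q^*E\in\cP_{2z}(\phi)\}$ and the charge $Z^{\PP^n}_{a,b}=(\deg q)^{-1}Z_{2z}\circ q^*$ form a stability condition $\sigma^{\PP^n}_{a,b}$.
\end{theorem}

This stability condition is geometric. Indeed, $q^*\cO_x$ is a sheaf of finite length, so it lies in $\cP_{2z}(1)$ and its stable factors are skyscrapers. Given an exact sequence $0\to A\to\cO_x\to B\to0$ in $\cP^{\PP^n}_{a,b}(1)$, the objects $q^*A$ and $q^*B$ are therefore sheaves. Then so are $A$ and $B$, and one of them vanishes.

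\begin{corollary}\label{cor:twist}
For every integer $m>0$ and every nonzero $E\in\Db(\PP^n)$,
\[
0\leq\phi^\pm_{a,b}(E(m))-\phi^\pm_{a,b}(E)\leq\frac{2n}{\pi}\arctan\frac{m}{2a}<\frac{nm}{\pi a}.
\]
\end{corollary}

\begin{proof}
As $q^*$ preserves HN filtrations, $\phi^\pm_{a,b}(E)=\phi^\pm_{2z}(q^*E)$ and $\phi^\pm_{a,b}(E(m))=\phi^\pm_{2z-2m}(q^*E)$. Apply Theorem~\ref{thm:phase} at the point $2z-m$ with $t=m$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:FM} shows that $\phi_w(\cO_{C^n})=1-n+\frac n\pi\arg w$. So the arctangent bound is attained by $E=\cO_{\PP^n}$ at $b=m/2$. For $n\geq2$ it is less than $1$ exactly when $m<2a\tan\frac{\pi}{2n}$; compare the root separation condition of \cite{Li25}.
\end{remark}

The next lemma is a variant of \cite[Lemma~10.1]{Bri08} that keeps track of the dimension of the support; see also \cite[Lemma~3.5]{LLPZ26}.

\begin{lemma}\label{lem:geom}
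Let $(\cP,Z)$ be a geometric stability condition on a smooth projective variety of dimension $N\geq1$.
\begin{enumerate}
\item We have $\cP(>0)\subset\rD^{\leq0}$ and $\cP(\leq2-N)\subset\rD^{\geq0}$. A stable object of phase $\geq1$ is a skyscraper or lies in $\rD^{\leq-1}$.
\item For $k\geq1$, every sheaf of dimension at most $k$ lies in $\cP(1-k,1]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G$ be stable of phase in $(0,1]$ and not a skyscraper. For every point $x$, stability gives $\Hom(G,\cO_x[i])=0$ for $i<0$, and also for $i=0$ if $G$ has phase $1$. It gives $\Hom(\cO_x,G[i])=0$ for $i\leq0$ as well, so $\Hom(G,\cO_x[i])=0$ for $i\geq N$ by Serre duality. Hence $G$ is isomorphic to a complex of vector bundles in degrees $[1-N,0]$, and in degrees $[1-N,-1]$ if its phase is $1$ \cite[Proposition~5.4]{BM02}. This proves (1).

Let $F$ be a sheaf of dimension at most $k$. By (1), it receives no nonzero map from $\cP(>1)$. By Serre duality, $\Ext^i(F,V)=0$ for every vector bundle $V$ and every $i<N-k$. Hence $\Hom(F,G[j])=0$ for $j\leq-k$, and this also holds when $G$ is a skyscraper. So $F$ has no nonzero map to $\cP(\leq1-k)$, which proves (2).
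\end{proof}

\begin{definition}[{\cite[Definition~2.10]{CF26}}]\label{def:m}
For a closed subvariety $\iota\colon X\hookrightarrow\PP^n$ of positive codimension, $m(\iota)$ is the least value of $\max_{i,j}d_{ij}/i$ over all exact sequences of coherent sheaves
\begin{equation}\label{eq:res}
0\to F\to V_{n-1}\to\dots\to V_1\to\cO_{\PP^n}\to\iota_*\cO_X\to0,\qquad V_i=\bigoplus\nolimits_j\cO(-d_{ij}).
\end{equation}
\end{definition}

The equations of $X$ have positive degree, so $m(\iota)\geq1$. The following argument is that of \cite[Theorem~6.5]{Li26} and \cite[Theorem~2.11]{CF26}.

\begin{theorem}\label{thm:restrict}
Suppose that $X$ is smooth and $a\geq\frac n\pi m(\iota)$. Then $\cP^X_{a,b}(\phi)=\{E:\iota_*E\in\cP^{\PP^n}_{a,b}(\phi)\}$ and $Z^X_{a,b}$ form a geometric stability condition $\sigma^X_{a,b}$ on $X$. Its phases satisfy
\begin{equation}\label{eq:Li}
\phi^\pm(E(H))\leq\phi^\pm(E)+1\qquad\text{for all }0\neq E\in\Db(X).
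\end{equation}
\end{theorem}

\begin{proof}
Write $\cP=\cP^{\PP^n}_{a,b}$. Polishchuk's criterion \cite[Corollary~2.2.2]{Pol07} states that $\cP^X_{a,b}$ is a slicing provided $\cP(\phi)\otimes\iota_*\cO_X\subset\cP(\geq\phi)$ for all $\phi$. To check this, let $E\in\cP(\phi)$, where we may take $\phi\in(0,1]$, and choose \eqref{eq:res} with $d_{ij}\leq i\,m(\iota)$. Then $E\otimes\iota_*\cO_X$ is an iterated extension of $E$, the objects $E(-d_{ij})[i]$, and $E\otimes F[n]$. Since $nd_{ij}/(\pi a)\leq i$, Corollary~\ref{cor:twist} gives $E(-d_{ij})[i]\in\cP(\geq\phi)$. Lemma~\ref{lem:geom} gives $E\otimes F[n]\in\rD^{\leq-n}\subset\cP(>1)$. So the criterion applies.

By Grothendieck--Riemann--Roch, $Z^X_{a,b}=Z^{\PP^n}_{a,b}\circ\iota_*$. The functor $\iota_*$ preserves HN filtrations and kills no nonzero object. Hence the support property and the stability of skyscrapers pass from $\PP^n$ to $X$. So does \eqref{eq:Li}, which holds on $\PP^n$ by Corollary~\ref{cor:twist} because $a\geq n/\pi$.
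\end{proof}

\section{Threefolds}

We now prove Theorem~\ref{thm:intro2}. Let $X$ be a threefold as in Theorem~\ref{thm:restrict}, and write $\sigma^X_{a,b}=(\cP,Z)$. The embedding plays no further role. We use only that $H$ is very ample, that $(\cP,Z)$ is geometric and satisfies \eqref{eq:Li}, and that $Z=-\int_Xe^{-iaH}\tch$, where $\tch$ is the product of $\ch$ with a fixed rational class of constant term $1$. Put
\[
r=H^3\tch_0,\qquad d=H^2\tch_1,\qquad s=H\tch_2-\frac{a^2}{6}H^3\tch_0=\frac1a\operatorname{Im}Z .
\]
Then $\cZ^{(1)}_b=-d+ir$ and $\cZ^{(2)}_{a,b}=-s+id$, with slopes $\mu=d/r$ and $\nu=s/d$. Up to an additive constant, $\mu$ is the usual slope of a sheaf. We write $\mu^\pm$ for the extreme HN slopes, and conditions on them are vacuous for the zero sheaf. The first tilt $\cB=\Coh(X)^{\cZ^{(1)}_b}$ consists of the complexes $E$ with cohomology in degrees $-1$ and $0$ such that
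\[
\mu^+(\cH^{-1}(E))\leq0<\mu^-(\cH^0(E)).
\]
In particular, $d\geq0$ on $\cB$.

\subsection{Hyperplane sections}
For $S\in|H|$ and $E\in\Db(X)$, write $E_S=E\otimes\cO_S$, an object of $\Db(X)$. The triangle $E\to E_S\to E(-H)[1]$, its twist by $H$, and \eqref{eq:Li} show that
\begin{gather}
E\in\cP(\geq0)\ \Longrightarrow\ E_S\in\cP(\geq0),\qquad
E\in\cP(\leq-1)\ \Longrightarrow\ E_S(H)\in\cP(\leq0),\label{eq:cut}\\
s(E_S)=d(E)-\tfrac12r(E),\qquad s(E_S(H))=d(E)+\tfrac12r(E).\label{eq:num}
\end{gather}

\begin{proposition}\label{prop:slope}\leavevmode
\begin{enumerate}
\item If $E\in\cP(\geq0)\cap\rD^{\leq0}$, then $\mu^-(\cH^0(E))\geq\frac12$.
\item If $E\in\cP(\leq-1)$, then $E\in\rD^{\geq0}$ and $\mu^+(\cH^0(E))\leq-\frac12$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:geom}(2), all torsion sheaves lie in $\cP(-1,1]$.

(1) Let $Q$ be a nonzero quotient of $\cH^0(E)$. The cone $K$ of $E\to Q$ lies in $\rD^{\leq-1}$. Choose $S$ containing no associated point of $Q$, so that $Q_S$ is a sheaf. The cohomology sheaves of $K_S$ are torsion and sit in degrees $\leq-1$, so $K_S\in\cP(>0)$. The triangle
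\[
E_S\to Q_S\to K_S
\]
and \eqref{eq:cut} now place the sheaf $Q_S$ in $\cP[0,1]$. Thus $s(Q_S)\geq0$, and $\mu(Q)\geq\frac12$ by \eqref{eq:num}.

(2) We have $E\in\rD^{\geq0}$ by Lemma~\ref{lem:geom}(1). Let $G$ be a nonzero subsheaf of $\cH^0(E)$. The map $G\to E$ is nonzero, so $G$ is not torsion. Its cone $K$ lies in $\rD^{\geq0}$. Choose $S$ containing no associated point of $G$ or of $\cH^0(K)$. Then $G_S(H)$ is a torsion sheaf, and $K_S(H)\in\rD^{\geq0}\subset\cP(\leq1)$. The triangle
\[
K_S(H)[-1]\to G_S(H)\to E_S(H)
\]
and \eqref{eq:cut} place $G_S(H)$ in $\cP(-1,0]$. Thus $s(G_S(H))\leq0$, and $\mu(G)\leq-\frac12$ by \eqref{eq:num}.
\end{proof}

\subsection{The heart}
The two slope bounds locate $\cB$ in the slicing $\cP$, including the boundary cases.

\begin{lemma}\label{lem:B}
Every $E\in\cB$ lies in $\cP(-1,1]$. If $d(E)=0$, then $E\in\cP(0,1]$. If $E\in\cP(1)$, then $d(E)=0$.
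\end{lemma}

\begin{proof}
By Proposition~\ref{prop:slope}(2), a sheaf with $\mu^-\geq0$ has no nonzero map to $\cP(\leq-1)$, so it lies in $\cP(>-1)$. This applies to $\cH^0(E)$. Also $\cH^{-1}(E)[1]\in\cP(>-1)$ by Lemma~\ref{lem:geom}(2), and hence $E\in\cP(>-1)$. If $d(E)=0$, then $\cH^{-1}(E)$ is zero or semistable of slope $0$, and $\cH^0(E)$ has dimension at most $1$. The same two facts then put $\cH^{-1}(E)[1]$ and $\cH^0(E)$, and hence $E$, in $\cP(>0)$.

Next, let $G$ be stable of phase $\geq1$ and not a skyscraper. Then $G\in\rD^{\leq-1}$ by Lemma~\ref{lem:geom}(1), and $\mu^-(\cH^{-1}(G))>0$ by Proposition~\ref{prop:slope}(1) applied to $G[-1]$. In terms of cohomology with respect to $\cB$, this says that
\begin{equation}\label{eq:HB}
\cH^i_\cB(G)=0\qquad\text{for }i\geq0 .
\end{equation}
In particular $\Hom(G,E)=0$, which proves that $E\in\cP(\leq1)$.

Finally, $d\circ\cH^0_\cB$ is nonnegative and subadditive on extensions, because $d\geq0$ on $\cB$. It vanishes on skyscrapers, and by \eqref{eq:HB} on all other stable objects of phase $1$. So it vanishes on $\cP(1)$, which gives the last assertion.
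\end{proof}

\begin{theorem}\label{thm:main}
The function $W=\cZ^{(2)}_{a,b}$ is a weak stability function on $\cB$, the pair $(\cT^W,\cF^W)$ is a torsion pair, and $\cP(0,1]=\cB^W$.
\end{theorem}

\begin{proof}
If $E\in\cB$ and $d(E)=0$, then $E\in\cP(0,1]$ by Lemma~\ref{lem:B}, so $s(E)\geq0$. This is the first claim. Since $\cB\subset\cP(-1,1]$, the categories
\[
\cT=\cB\cap\cP(0,1],\qquad\cF=\cB\cap\cP(-1,0]
\]
form a torsion pair in $\cB$ with tilt $\cP(0,1]$; see \cite[Lemma~1.1.2]{Pol07}.

We compare slopes using Lemma~\ref{lem:B}. A nonzero object of $\cT$ either has $s>0$, or lies in $\cP(1)$ and so has $d=0$. In both cases $\nu>0$. A nonzero object of $\cF$ has $s\leq0$ and $d>0$, so $\nu\leq0$. As $\cT$ is closed under quotients and $\cF$ under subobjects, we get $\cT\subset\cT^W$ and $\cF\subset\cF^W$. Conversely, an object of $\cT^W$ has no nonzero quotient in $\cF$, so it lies in $\cT$. An object of $\cF^W$ has no nonzero subobject in $\cT$, so it lies in $\cF$.
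\end{proof}

\begin{corollary}\label{cor:BMT}
If $E\in\cB$ is $\nu$-semistable and $\nu(E)=0$, then $\tch_3(E)<\frac{a^2}{2}H^2\tch_1(E)$.
\end{corollary}

\begin{proof}
We have $E\in\cF^W\subset\cP(-1,0]$ and $\operatorname{Im}Z(E)=0$. Hence $Z(E)=-\tch_3(E)+\frac{a^2}{2}H^2\tch_1(E)$ is positive.
\end{proof}

\begin{remark}\label{rem:P3}
Theorem~\ref{thm:main} also holds for $\sigma^{\PP^3}_{a,b}$ itself, for every $(a,b)\in\QQ_{>0}\times\QQ$. Condition \eqref{eq:Li} entered only through Proposition~\ref{prop:slope}, and any positive constant could replace $\frac12$ there. Put $z=b+ia$. For $k\gg0$, Theorem~\ref{thm:phase} shows that $\sigma_{2k^2z}$ satisfies \eqref{eq:Li} on $(C^3,3\Theta)$, so Proposition~\ref{prop:slope} holds for it. Pullback along the finite flat map $q\circ[k]$ is exact on sheaves, preserves phases, and multiplies $\mu$ by $2k^2/3$. Hence the proposition holds on $\PP^3$ with the constant $3/(4k^2)$.
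\end{remark}

\end{document}
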